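\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\MO}{\mathcal O}
\newcommand{\MU}{\mathcal U}
\newcommand{\MT}{\mathcal T}
\newcommand{\MB}{\mathcal B}
\newcommand{\MS}{\mathcal S}
\newcommand{\MA}{\mathbb A}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\pt}{\partial}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

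\title[Axially symmetric jet flows via the flow angle]{Axially symmetric subsonic jet flows with nonzero vorticity: a short proof via the flow angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y. Li's theorem on axially symmetric subsonic jets for the steady full Euler system. The flow angle and the pressure are taken as unknowns in oblique streamline coordinates. The jet problem then becomes a mixed boundary value problem on a fixed strip, in which the smooth fit at the orifice is just the continuity of the angle. One explicit barrier for the angle and one linear H\"older estimate give all the bounds needed for a degree argument. No regularity theory for free boundaries is used. A convexity argument shows that the whole flow, and not only the outer pressure, is unique.
\end{abstract}

\keywords{Subsonic jet, steady Euler system, axial symmetry, flow angle, Leray--Schauder degree.}
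\subjclass[2010]{35Q31, 35R35, 35J25, 76N10}
\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
A gas leaving a nozzle forms a jet, bounded by an unknown surface on which the pressure is constant. For plane incompressible potential flow, free streamlines can be studied on a fixed domain by taking the flow angle and the logarithm of the speed as unknowns. This idea is due to Levi-Civita \cite{LC}, and Leray \cite{Leray} combined it with degree theory. For axially symmetric and compressible jets, the standard tool has instead been the variational method of Alt, Caffarelli and Friedman \cite{AC,ACF83,ACF84,ACF85}.

Li, Shi, Tang and Xie \cite{LSTX} extended the variational method to plane compressible jets with vorticity. Y. Li \cite{Li} then treated axially symmetric jets for the full Euler system, and considered a class of flows with large vorticity in \cite{Li2}. The proof in \cite{Li} constructs a minimizer for each value of the momentum on the free boundary. It goes through Lipschitz continuity, nondegeneracy, regularity and the graph property of the free boundary, a shooting argument for the continuous fit, and a blow-up argument for the smooth fit. Several of these steps are taken from \cite{ACF84,ACF85,LSTX}. We know of no other proof of the main theorem of \cite{Li}.

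Here we prove that theorem by returning to Leray's point of view. None of the steps just listed is needed. We quote only linear elliptic theory from \cite{GT} and the basic properties of the Leray--Schauder degree.

\subsection{The problem and main results}
Let $x$ be the axial coordinate and $y$ the distance to the axis. A steady axially symmetric flow without swirl, with density $\rho>0$, velocity $\bu=(u,v)$ and pressure $p>0$, satisfies
\begin{equation}\label{euler}
\nabla\cdot(y\rho\bu)=0,\qquad \nabla\cdot(y\rho\bu\otimes\bu)+y\nabla p=0,\qquad \nabla\cdot(y\rho B\bu)=0,
\end{equation}
where $\nabla=(\pt_x,\pt_y)$. With $q=|\bu|$ and $\gamma>1$, the Bernoulli function, entropy function, sound speed and Mach number are given by
\[
B=\frac{q^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad c^2=\frac{\gamma p}{\rho},\qquad M=\frac qc .
\]
The wall of the nozzle is
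\begin{equation}\label{nozzle}
\N=\{x=N(y),\ 1\le y<\bar H\},\qquad N\in C^1([1,\bar H)),\quad N(1)=0,\quad N(\bar H-)=-\infty .
\end{equation}
It is a $C^{1,\bar\alpha}$ curve for some $\bar\alpha\in(0,1)$, meaning that its unit tangent is uniformly $\bar\alpha$-H\"older continuous in arc length. We call $A=(0,1)$ the orifice.

\begin{problem}\label{pb}
Given $Q>0$ and functions $\bar B,\bar S$ on $[0,\bar H]$, find a constant $\ul p$, a curve $\Gamma$ which starts at $A$ and becomes horizontal as $x\to+\infty$, and a solution of \eqref{euler} in the region $\MO$ between the axis and $\N\cup\Gamma$, with the following properties. The velocity is tangent to $\N\cup\Gamma$, $p=\ul p$ on $\Gamma$, $(B,S)\to(\bar B(y),\bar S(y))$ as $x\to-\infty$, and
\[
\int_0^1y(\rho u)(0,y)\,dy=Q\qquad(\text{with }\rho u=0\text{ outside }\overline\MO).
\]
\end{problem}

\begin{theorem}\label{main}
Let $\bar B,\bar S\in C^{1,1}([0,\bar H])$ have positive minima $B_*,S_*$, and let $\bar B'(0)=\bar S'(0)=0$. There are constants $\kappa\in(0,1)$ and $Q_m>Q_*:=\kappa^{1/(4\gamma)}$, depending only on $B_*,S_*,\gamma,\N$, with the following property. If
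\begin{equation}\label{small}
\|y^{-2}\bar B''\|_{L^\infty}+\|y^{-2}\bar S''\|_{L^\infty}\le\kappa\qquad\text{and}\qquad Q_*<Q<Q_m,
\end{equation}
then Problem \ref{pb} has a solution such that, for every $\alpha\in(0,1)$, $\rho,\bu,p\in C^{1,\alpha}(\MO)\cap C^0(\overline\MO)$ and the following hold.
\begin{itemize}
\item[(i)] The curve $\N\cup\Gamma$ is $C^1$.
\item[(ii)] $\Gamma=\{x=\Upsilon(y),\ \ul H<y\le1\}$, where $\ul H\in(0,1)$, $\Upsilon\in C^{2,\alpha}((\ul H,1))\cap C^1((\ul H,1])$ and $\Upsilon(\ul H+)=+\infty$. For large $x$, $\Gamma$ is a $C^{2,\alpha}$ graph $y=f(x)$, with $f\to\ul H$ and $f'\to0$ as $x\to+\infty$.
\item[(iii)] $\sup_{\overline\MO}(q^2-c^2)<0$, and $v<0$ in $\MO$.
\item[(iv)] There are a constant $\bar p>0$ and positive functions $\bar\rho,\bar u\in C^{1,1}([0,\bar H])$ and $\ul\rho,\ul u\in C^{1,\alpha}([0,\ul H])$ such that, for every $H<\bar H$,
\begin{align*}
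(\rho,\bu,p)(x,\cdot)&\to(\bar\rho,\bar u,0,\bar p)\quad\text{in }C^{1,\alpha}([0,H])\quad\text{as }x\to-\infty,\\
(\rho,\bu,p)(x,\cdot)&\to(\ul\rho,\ul u,0,\ul p)\quad\text{in }C^{1,\alpha}([0,\ul H])\quad\text{as }x\to+\infty .
\end{align*}
Both limits and $\ul H$ are determined by $\bar B,\bar S,Q,\gamma,\bar H$ and $\ul p$.
\item[(v)] For the given nozzle and data, there is no other solution of this regularity satisfying {\rm(i)--(iv)}. In particular, $\ul p$ is unique.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{Li} with two improvements. The hypotheses $\bar B'(\bar H)\ge0$ and $\bar S'(\bar H)=0$ are dropped, and (v) concerns the whole flow.

Two points of notation differ. The wall is described in \cite{Li} by $N\in C^{1,\bar\alpha}([1,\bar H])$. Since $N$ is unbounded, we read this as uniform regularity of the curve, which is what the gradient bound in \cite[Proposition 7.3]{Li} uses. Also, H\"older spaces on open sets are local spaces here. The convergence in (iv) is written in \cite{Li} on $(0,\bar H)$ and $(0,\ul H)$, and is proved there on compact subintervals. We include every endpoint except $\bar H$, which lies outside the fluid.
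\end{remark}

The proof rests on three observations. First, the wall is a graph over an oblique coordinate $\xi=x-K(y-1)$, although it need not be a graph over $x$. With $\xi$ and the stream function as coordinates, the flow region is a strip. The flow angle $\theta$ is known on the wall and the axis, and the pressure is constant on the rest of the boundary. The linear problem of this type has a H\"older continuous solution and selects the constant by itself. So no parameter has to be adjusted to make $\Gamma$ fit the wall.

Second, $-2\arctan(ky)$ is a strict lower barrier for $\theta$, both in the fluid and on the free boundary (Proposition \ref{angle}). It keeps the streamline coordinates nondegenerate. It also bounds $\sin\theta/y$, the only term of the equations that is singular on the axis.

Third, in two dimensions a H\"older estimate for the angle bounds the oscillation of its conjugate function, which is essentially $\log q$. This excludes stagnation and sonic points at the same time (Proposition \ref{pressure}).

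Several ingredients are borrowed. Streamline coordinates and the resulting elliptic equations are standard for shocks and contact discontinuities; see \cite{CCF,CXZ}. In particular, Chen, Deng and You \cite{CDY} use continuation in the wall amplitude, with De Giorgi--Nash estimates for the slope and the pressure, in plane nozzles. A maximum principle for the angle of axially symmetric potential flows in fixed nozzles appears in \cite{XX}. The axis is regularized in much the same way in \cite{ACF85,XX,Li}. Comparing two jets in partial hodograph variables and concluding at the orifice is the method of Cheng and Gu \cite{CG} for plane incompressible potential flow. We replace their maximum principles by an integral inequality.

Section \ref{sec:form} sets up the equations, and Section \ref{sec:lin} contains the linear theory. Section \ref{sec:trunc} solves a truncated problem, and Section \ref{sec:limit} passes to the limit. Uniqueness is proved in Section \ref{sec:uniq}. The appendix serves only to include $y=0$ in the convergence of derivatives in (iv). We write $(f_1,f_2)^\perp=(f_2,-f_1)$.

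\section{Flow angle formulation and streamline coordinates}\label{sec:form}

Constants $C$ depend only on $B_*,S_*,\gamma,\N$ unless stated otherwise. Constants $C_T$ may also depend on a large number $T$. We shall choose $T$ first, then $Q_m<1$, and finally $\kappa=Q_m^{4\gamma}/2$. Then $Q_*<Q_m$, and \eqref{small} gives
\begin{equation}\label{kappa}
\kappa\le Q^4,\qquad |\bar B'|+|\bar S'|\le\kappa y^3,\qquad |\bar B-B_*|+|\bar S-S_*|\le C\kappa .
\end{equation}
Thus $Q$ is the only small parameter.

\subsection{The states of the gas}
Fix $B$ and $S$. The subsonic velocities fill the disc $q^2<2(\gamma-1)B/(\gamma+1)$, and $\rho,p$ are functions of $\bu$ there. Since $dp=-\rho q\,dq=c^2d\rho$,
\begin{equation}\label{concave}
\nabla_{\bu}p=-\rho\bu,\qquad D^2_{\bu}p=-\rho\Big(\mathrm{Id}-\frac{\bu\otimes\bu}{c^2}\Big)<0,\qquad \frac{d(\rho q)}{dp}=-\frac{1-M^2}{q}<0 .
\end{equation}
We parametrize the pressure by a variable $\tau$, setting
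\[
\Pi:=\Big(\frac{\gamma p}{\gamma-1}\Big)^{1-1/\gamma}=B_*S_*^{-1/\gamma}-Q^2e^{2\tau}.
\]
Then $\rho=\Pi^{1/(\gamma-1)}S^{-1/\gamma}$, $c^2=(\gamma-1)S^{1/\gamma}\Pi$ and $q^2=2aS^{1/\gamma}Q^2e^{2\tau}$, where
\[
a=1+\big(BS^{-1/\gamma}-B_*S_*^{-1/\gamma}\big)Q^{-2}e^{-2\tau}.
\]
Put $b=a/(1-M^2)$ and $m=\rho q/Q$. Differentiation and \eqref{concave} give
\begin{equation}\label{ptau}
p_\tau=-\rho q^2/a,\qquad m_\tau=m/b .
\end{equation}

\begin{lemma}\label{state}
Let $T$ be large, and let $Q$ be small depending on $T$. There is exactly one subsonic state $(\bar\rho,\bar u,0,\bar p)$ on $[0,\bar H]$ with $\bar u>0$, constant pressure, $(B,S)=(\bar B,\bar S)$ and flux $Q$. It has $\tau=\bar\tau\in(-T,T)$ and $\bar\rho,\bar u\in C^{1,1}$. Define
\[
\bar\psi(y)=\frac1Q\int_0^yr\bar\rho\bar u\,dr,\qquad(\MB,\MS)(\bar\psi(y))=(\bar B,\bar S)(y).
\]
Then $\MB,\MS\in C^{1,1}([0,1])$. With $(B,S)=(\MB,\MS)(z)$, the quantities $\rho,q,a,b,m,M$ are $C^{1,1}$ functions of $(\tau,z)\in[-T,T]\times[0,1]$, and
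\begin{equation}\label{coef}
C^{-1}e^\tau\le m\le Ce^\tau,\qquad\|a-1\|_{C^1}+\|b-1\|_{C^1}+\|M^2\|_{C^0}\le C_TQ^2\le\tfrac18 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(B,S)=(\bar B,\bar S)(y)$ and $|\tau|\le T$. By \eqref{kappa}, $|a-1|+|\Pi-B_*S_*^{-1/\gamma}|\le C_TQ^2$. For small $Q$ this gives the bound for $m$, with $C$ independent of $T$. Hence $\int_0^{\bar H}ym\,dy=1$ for some constant $\tau=\bar\tau$ with $|\bar\tau|\le C$. This is the required state. It is unique by the last inequality in \eqref{concave}.

Let $\bar m=\bar\rho\bar u/Q$. Then $\MB'(\bar\psi(y))=\bar B'/(y\bar m)$. By \eqref{small} and \eqref{kappa}, this function is $O(\kappa)$ and its $y$-derivative is $O(y)$. Since $\bar\psi'\ge y/C$, we get $\MB\in C^{1,1}$ and $|\MB'|\le CQ^4$. The same holds for $\MS$. The rest of \eqref{coef} follows from the formulas for $a$, $q$ and $c$.
\end{proof}

\subsection{The equations for the angle and the pressure}
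Write $\bu=q\be$, with $\be=(\cos\theta,\sin\theta)$ and $\bn=(-\sin\theta,\cos\theta)$. Put $\pt_s=\be\cdot\nabla$ and $\pt_n=\bn\cdot\nabla$. The normalized stream function $\psi$ is defined by $\nabla\psi=ym\bn$. If $(B,S)=(\MB,\MS)(\psi)$, then by \eqref{ptau} the normal momentum equation $\rho q^2\pt_s\theta+\pt_np=0$ and the continuity equation $\nabla\cdot(ym\be)=0$ read
\begin{equation}\label{sys}
\pt_n\tau=a\,\pt_s\theta,\qquad-\pt_s\tau=b\,(\pt_n\theta+\sigma),\qquad\text{where }\sigma:=\frac{\sin\theta}y .
\end{equation}
Suppose that $(\pt_s,\pt_n)^{\top}=E\nabla$ in some coordinate system, with $\det E>0$. Multiplying \eqref{sys} by $E^{\top}/\det E$ gives the equivalent form
\begin{equation}\label{matrix}
\nabla^\perp\tau=\MA\nabla\theta+\bff,\qquad
\MA=\frac1{\det E}E^{\top}\begin{pmatrix}a&0\\0&b\end{pmatrix}E,\qquad
\bff=\frac1{\det E}E^{\top}\begin{pmatrix}0\\b\sigma\end{pmatrix}.
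\end{equation}

\subsection{Reformulation on a fixed strip}
Let $\Theta\in(-\pi,0)$ be the angle of the tangent to $\N$, oriented towards $A$. It is uniformly continuous in arc length, and $\int_\N|\sin\Theta|=\bar H-1$. So $\sin\Theta\to0$ upstream, and $N\to-\infty$ forces $\Theta\to0$. We can therefore fix $k>0$ with $\inf\Theta>-2\arctan k$. Set
\[
K=k\bar H,\qquad\xi=x-K(y-1),\qquad\mu(\theta)=\cos\theta-K\sin\theta,\qquad w(\theta)=\frac{\sin\theta}{\mu(\theta)} .
\]
Then $w'=\mu^{-2}$, and $\mu\ge1$ on $I_0=[-2\arctan K,0]$. Fix an open interval $I\supset I_0$ on which $\mu>1/2$. Along the wall, $\xi$ increases from $-\infty$ to $0$ at the rate $\mu(\Theta)\ge1$, and $dy/d\xi=w(\Theta)$. We regard $\Theta$ as a uniformly $\bar\alpha$-H\"older function of $\xi\le0$.

We use $\xi$ and $z=\psi$ as coordinates. Let $R$ be the product of a $\xi$-interval with $(0,1)$, and let $\iota\ge0$. For a continuous map $(\theta,\tau):\overline R\to\overline I\times[-T,T]$ we \emph{define}
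\begin{equation}\label{lag}
Y=\Big(\iota^2+2\int_0^z\frac{dz'}{m\mu}\Big)^{1/2},\qquad\pt_s=\mu\,\pt_\xi,\qquad\pt_n=\mu'\,\pt_\xi+Ym\,\pt_z .
\end{equation}
With $y=Y$, this gives a meaning to \eqref{sys} and \eqref{matrix} in $R$. The next lemma justifies the notation.

\begin{lemma}\label{back}
Let such a pair $(\theta,\tau)$ be a $C^1$ solution of \eqref{sys} in $R$, with $\theta=0$ on $z=0$. Then $Y_\xi=w(\theta)$ on $\overline R$. The map
\[
\Phi(\xi,z)=(x,y)=(\xi+K(Y-1),\,Y)
\]
is a homeomorphism of $\overline R$ onto $\{\iota\le y\le h(\xi)\}$, where $h=Y(\cdot,1)$, and is a $C^1$ diffeomorphism where $Y>0$. It carries $\pt_s,\pt_n$ to $\be\cdot\nabla,\bn\cdot\nabla$. The function $\psi=z\circ\Phi^{-1}$ satisfies $\nabla\psi=ym\bn$, and $(\rho,q\be,p)$ solves \eqref{euler}.
\end{lemma}

\begin{proof}
Let $V=1/(m\mu)=YY_z$. By \eqref{ptau} and the second equation in \eqref{sys},
\[
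V_\xi=-\frac V\mu\Big(\frac{\pt_s\tau}b+\mu'\theta_\xi\Big)=\frac V\mu\Big(Ym\theta_z+\frac{\sin\theta}Y\Big)=(Yw)_z .
\]
Integration over $(\xi_1,\xi_2)\times(0,z)$ gives $(Y^2/2)_\xi=Yw$, so $Y_\xi=w$. Since $Y_z>0$, the mapping properties of $\Phi$ follow. Next,
\[
\pt_sY=\sin\theta,\qquad\pt_nY=\frac{\mu'\sin\theta+1}{\mu}=\cos\theta,
\]
so that $\pt_s\Phi=\be$ and $\pt_n\Phi=\bn$. As $\pt_sz=0$ and $\pt_nz=Ym$, we have $\nabla\psi=ym\bn$. Thus $y\rho\bu=Q\nabla^\perp\psi$, and mass is conserved. Since $B$ and $S$ depend only on $\psi$, the energy equation holds and $\rho q\pt_sq+\pt_sp=0$. The normal momentum equation is the first equation in \eqref{sys}.
\end{proof}

\section{Estimates for a linear mixed problem}\label{sec:lin}

We recall two facts about $H^1$ solutions of a uniformly elliptic equation $\nabla\cdot(\MA\nabla\varphi+\bff)=0$ with bounded measurable coefficients. The domain is a disc, or a half-disc with $\varphi=g$ on the diameter. The estimates hold on the concentric set of half the radius.
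\begin{itemize}
\item[(E1)] For some $\beta\in(0,1)$, $\|\varphi\|_{C^\beta}\le C(\|\varphi\|_{L^2}+\|\bff\|_{L^\infty}+\|g\|_{C^{\bar\alpha}})$. Here $\beta$ and $C$ depend only on the ellipticity bounds, $\bar\alpha$ and the radius \cite[Theorems 8.24, 8.25, 8.29]{GT}.
\item[(E2)] If $\MA,\bff\in C^\alpha$ and $g$ is constant, then $\|\varphi\|_{C^{1,\alpha}}\le C(\|\varphi\|_{L^\infty}+\|\bff\|_{C^\alpha})$, where $C$ also depends on $\alpha$ and $\|\MA\|_{C^\alpha}$ \cite[Corollary 8.36]{GT}.
\end{itemize}
In this section
\[
R=(-L_1,L_2)\times(0,1),\quad L_1,L_2\ge1,\qquad\Sigma=(0,L_2)\times\{1\},\qquad\Sigma'=\pt R\setminus\Sigma .
\]
The seminorm $[\,\cdot\,]_\beta$ is taken over pairs of points at distance at most $1$.

\begin{lemma}\label{linear}
Let $\MA$ be measurable and symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $\bff\in L^\infty(R)$, and let $g$ be Lipschitz on $\Sigma'$. Consider the problem
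\begin{equation}\label{mixed}
\nabla^\perp\tau=\MA\nabla\theta+\bff\ \text{ in }R,\qquad\theta=g\ \text{ on }\Sigma',\qquad\tau\text{ is constant on }\Sigma .
\end{equation}
\begin{itemize}
\item[(i)] There is a solution in $H^1(R)^2$, unique up to adding a constant to $\tau$. It satisfies $\|\theta\|_{H^1}\le C(\Lambda,R)(\|\bff\|_{L^2}+\|g\|_{C^{0,1}})$.
\item[(ii)] There are $\beta\in(0,1)$ and $C$, depending only on $\Lambda$ and $\bar\alpha$, such that
\[
\sup|\theta|+[\theta]_\beta+[\tau]_\beta\le CF,\qquad F:=\sup_{P}\|\theta\|_{L^2(R\cap B_1(P))}+\|\bff\|_{L^\infty}+\|g\|_{C^{\bar\alpha}} .
\]
\item[(iii)] If $g\le0$ and $|\bff|\le C'|\theta|$ for some constant $C'$, then $\theta\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An $L^2$ field has the form $\nabla^\perp\tau$, with $\tau$ constant on $\Sigma$, exactly when it is orthogonal to $\nabla\varphi$ for all $\varphi\in H^1(R)$ vanishing on $\Sigma'$. So \eqref{mixed} means that $\theta=g$ on $\Sigma'$ and
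\begin{equation}\label{weak}
\int_R(\MA\nabla\theta+\bff)\cdot\nabla\varphi=0\qquad\text{for all such }\varphi .
\end{equation}
The Lax--Milgram theorem applies.

(ii) The form of \eqref{weak} is preserved by bi-Lipschitz maps and by even reflection across $\Sigma$. Reflection turns points of $\Sigma$ into interior points, and turns $(L_2,1)$ into a point of a flat Dirichlet boundary. Near $(0,1)$, first halve the polar angle measured from $\Sigma$, and then reflect. At the other three corners, double the polar angle. In every case (E1) applies on a set of fixed size. This gives the bound for $\theta$.

If $B_{2r}\subset R$, the equation and Caccioppoli's inequality give
\[
\int_{B_r}|\nabla\tau|^2\le C\int_{B_r}\big(|\nabla\theta|^2+|\bff|^2\big)\le C\big(\osc_{B_{2r}}\theta\big)^2+CF^2r^2\le CF^2r^{2\beta}.
\]
By Morrey's lemma \cite[Theorem 7.19]{GT}, $\osc_{B_r}\tau\le CFr^\beta$ whenever $B_{8r}\subset R$. Two points of $R$ at distance $r\le1$ can be joined by a chain of such discs whose radii are at most $r$ and decrease geometrically towards both ends. Summing along the chain gives the bound for $\tau$.

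(iii) We use the test function $\varphi=\theta^+/(\theta^++\varepsilon)$, as in the proof of \cite[Theorem 10.7]{GT}. For $\omega=\log(1+\theta^+/\varepsilon)$, \eqref{weak} gives $\int|\nabla\omega|^2\le\Lambda C'\int|\nabla\omega|$. Since $\omega=0$ on $\Sigma'$, it stays bounded in $L^2$ as $\varepsilon\to0$. Hence $\theta^+=0$.
\end{proof}

\begin{lemma}\label{reg}
Let $(\theta,\tau):\overline R\to\overline I\times[-T,T]$ be H\"older continuous and belong to $H^1_{\rm loc}(R\cup\Sigma)$. Suppose that it solves \eqref{sys} in the sense of \eqref{lag}, with $\theta=0$ on $z=0$ and $\tau$ constant on $\Sigma$. Then, for every $\alpha\in(0,1)$,
\[
\theta,\tau,\nabla Y\in C^{1,\alpha}(R\cup\Sigma),\qquad\theta\in C^{2}(R).
\]
The local $C^{1,\alpha}$ bounds depend on the solution only through its H\"older bound, and on $R$ only through the distance to $\Sigma'$.
\end{lemma}

\begin{proof}
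Away from $z=0$, the coefficients in \eqref{matrix} are H\"older continuous and $\MA$ is uniformly elliptic. Solving for $\nabla\theta$ and taking the curl gives
\[
\nabla\cdot\Big(\frac{\MA\nabla\tau}{\det\MA}+(\MA^{-1}\bff)^\perp\Big)=0 .
\]
By (E2), $\nabla\tau$ is H\"older continuous up to $\Sigma$. By \eqref{matrix}, so is $\nabla\theta$. Lemma \ref{back} now gives $\nabla Y=(w,1/(Ym\mu))$. Hence $\MA$ and $\bff$ are locally Lipschitz, and the same argument works with any exponent $\alpha$. Then $\MA,\bff\in C^{1,\alpha}$, and (E2) applied to difference quotients of $\theta$ gives $\theta\in C^2(R)$.
\end{proof}

\section{The existence of solutions for the truncated problem}\label{sec:trunc}

We cut the strip at $\xi=\pm j$ and place a thin rod along the axis. For $j\ge2\bar H$ let
\[
R=(-j,j)\times(0,1),\qquad\iota=1/j,
\]
with $\Sigma,\Sigma'$ as in Section \ref{sec:lin}. On $[-j,0]$ put
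\[
\Theta_j(\xi)=\min\{1,\xi+j\}\,\sup_{\xi'\le0}\big(\Theta(\xi')-j|\xi-\xi'|\big).
\]
These functions are Lipschitz, are bounded in $C^{\bar\alpha}$, satisfy $\Theta\le\Theta_j\le0$, and converge locally uniformly to $\Theta$. Let $g_j=\Theta_j$ on $[-j,0]\times\{1\}$, and $g_j=0$ on the rest of $\Sigma'$. In $C(\overline R)^2$ consider the bounded open set
\[
\MU=\{(\theta,\tau):\ \theta\in I,\ |\tau|<T,\ \theta>-2\arctan(kY)\ \text{ on }\overline R\}.
\]

\begin{problem}\label{pbt}
Given $t\in[0,1]$, find $(\theta,\tau)\in\overline\MU\cap H^1(R)^2$ which solves \eqref{sys} in $R$ and satisfies
\[
\theta=tg_j\ \text{ on }\Sigma',\qquad\tau\text{ is constant on }\Sigma,\qquad Y(0,1)=1 .
\]
\end{problem}

We shall show that no solution lies on $\pt\MU$. Let $(\theta,\tau)$ be a solution. Since $Y\ge\iota>0$, Lemma \ref{linear} shows that it is H\"older continuous and that $\theta\le0$. So Lemmas \ref{reg} and \ref{back} apply. In particular $h$ is nonincreasing, $h(0)=1$, and
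\[
h(-j)=1-\int_{-j}^0w(t\Theta_j)\,d\xi\le1-\int_{-\infty}^0w(\Theta)\,d\xi=\bar H .
\]
Together with $0\ge\theta\ge-2\arctan(kY)$, this gives
\begin{equation}\label{basic}
Y\le\bar H,\qquad\theta\in I_0\subset I,\qquad|h'|\le1,\qquad|\sigma|\le2k .
\end{equation}

\subsection{A barrier for the flow angle}

\begin{proposition}\label{angle}
If $Q$ is small depending on $T$, but not on $j$ or $t$, then every solution of Problem \ref{pbt} satisfies $\theta>-2\arctan(kY)$ on $\overline R$.
\end{proposition}

\begin{proof}
We work in the $(x,y)$-plane. The function $\theta_0(y)=-2\arctan(ky)$ satisfies
\begin{equation}\label{ode}
\theta_0'=\frac{\sin\theta_0}y=-\frac{2k}{1+k^2y^2}.
\end{equation}
We know that $\theta\ge\theta_0$. Suppose that equality holds at a point $P$. On the wall, $y\ge1$ and $\theta\ge\Theta>\theta_0(1)\ge\theta_0(y)$. On the rest of $\Phi(\Sigma')$, $\theta=0>\theta_0$. Thus $P\notin\Phi(\Sigma')$.

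Suppose that $P\in\Phi(\Sigma)$. The outer normal there is $\bn$, so $\pt_n\theta\le\pt_n\theta_0=\sigma\cos\theta$. Hence $\pt_n\theta+\sigma\le\sigma(1+\cos\theta)<0$. By \eqref{sys}, this contradicts $\pt_s\tau=0$.

So $P$ is an interior point. Put $\bF_1=(\pt_s\theta)\be$ and $\bF_2=(\pt_n\theta+\sigma)\bn$. By \eqref{sys}, $a\bF_1+b\bF_2=\nabla^\perp\tau$, and therefore
\begin{equation}\label{thetaeq}
\nabla\cdot(a\bF_1+b\bF_2)=0 .
\end{equation}
At $P$ we have $\nabla\theta=\nabla\theta_0$ and $D^2\theta\ge D^2\theta_0$. Second derivatives enter $\nabla\cdot\bF_1$ and $\nabla\cdot\bF_2$ only through the terms $D^2\theta(\be,\be)$ and $D^2\theta(\bn,\bn)$. So at $P$ each divergence is at least its value for $\theta_0$. Using \eqref{ode}, we get
\begin{align*}
\nabla\cdot\bF_1&\ge\Big(\frac{\sin^3\theta_0}y\Big)'=|\sigma|^3y\,(1-3\cos\theta),\\
\nabla\cdot\bF_2&\ge\Big(\frac{\sin\theta_0\cos\theta_0(1+\cos\theta_0)}y\Big)'=|\sigma|^3y\,(1+3\cos\theta).
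\end{align*}
By \eqref{coef}, it follows that $a\nabla\cdot\bF_1+b\nabla\cdot\bF_2\ge|\sigma|^3y$ at $P$. The remaining terms of \eqref{thetaeq} are, by \eqref{sys},
\[
\nabla a\cdot\bF_1+\nabla b\cdot\bF_2=\big[(ab_\tau-ba_\tau)\,\pt_s\theta+ym\,b_z\big](\pt_n\theta+\sigma).
\]
At $P$ we have $\pt_s\theta=\sigma^2y$ and $|\pt_n\theta+\sigma|\le4k$, so these terms are at most $C_TQ^2y$ in absolute value. Hence $|\sigma|^3\le C_TQ^2$ at $P$. But $|\sigma|\ge2k/(1+K^2)$ there, by \eqref{ode} and $y\le\bar H$. This is impossible for small $Q$.
\end{proof}

\subsection{The estimate for the pressure}

\begin{proposition}\label{pressure}
There are $T_0$, $C$ and $\beta>0$, depending only on $B_*,S_*,\gamma,\N$, such that every solution of Problem \ref{pbt} satisfies $|\tau|\le T_0$ and $[\theta]_{\beta/2}+[\tau]_{\beta/2}\le C$ on $\overline R$.
\end{proposition}

\begin{proof}
The ellipticity of \eqref{matrix} in the coordinates $(\xi,z)$ depends on $T$, so we use other coordinates. With $\ell=h-\iota\in(0,\bar H]$, set
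\[
\zeta=\int_0^\xi\frac{d\xi'}{\ell(\xi')},\qquad\eta=\frac{y-\iota}{\ell(\xi)} .
\]
This $C^1$ change of variables maps the flow region onto a rectangle as in Section \ref{sec:lin}, with $L_1,L_2\ge j/\bar H$. In these coordinates
\[
E=\frac1\ell\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}1&-\eta h'\\-K&1+K\eta h'\end{pmatrix},\qquad\det E=\ell^{-2}.
\]
The factor $\ell$ cancels in $\MA$. By \eqref{coef} and \eqref{basic}, the eigenvalues of $\MA$ lie in $[C^{-1},C]$, and $|\bff|\le C\ell\le C$. Also $|\theta|\le\pi$, and the boundary values are bounded in $C^{\bar\alpha}$ because $d\xi/d\zeta\le\bar H$. Lemma \ref{linear}(ii) gives
\begin{equation}\label{holder}
[\theta]_\beta+[\tau]_\beta\le C\qquad\text{in the coordinates }(\zeta,\eta).
\end{equation}
In particular, the oscillation of $\tau$ on each section $\xi=\text{const}$ is at most $C$.

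For $\xi\le0$ we have $1\le h\le\bar H$, so
\[
\frac34\le h^2-\iota^2=2\int_0^1\frac{dz}{m\mu}\le\bar H^2 .
\]
Since $C^{-1}e^\tau\le m\mu\le Ce^\tau$, we get $|\tau|\le C$ at one point of the section, and hence on all of it. For $\xi>0$ we have $\tau(\xi,1)=\tau(0,1)$, with the same conclusion. Thus $|\tau|\le T_0$.

It follows that $C^{-1}z\le Y^2-\iota^2\le Cz$ and $|\nabla(Y^2)|\le C$. So $\ell\ge C^{-1}$, and the map $(\xi,z)\mapsto(\zeta,\eta)$ satisfies $[\,\cdot\,]_{1/2}\le C$. Now \eqref{holder} gives the last assertion.
\end{proof}

\subsection{The degree argument}
Fix $T>T_0$ so large that Lemma \ref{state} applies and that \eqref{coef} implies $m(-T,\cdot)<1$ and $m(T,\cdot)>4$. Then fix $Q_m<1$ so that Lemma \ref{state} and Proposition \ref{angle} apply for $Q<Q_m$. By \eqref{basic} and the two propositions, every solution of Problem \ref{pbt} lies in $\MU$.

We use three properties of the Leray--Schauder degree $\deg(\mathrm{Id}-\MT,\MU,0)$ of a compact map $\MT$ \cite[\S8]{De}. It is constant along compact homotopies without fixed points on $\pt\MU$. If it is nonzero, then $\MT$ has a fixed point. If the range of $\MT$ lies in a closed subspace, then the degree can be computed in that subspace.

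\begin{proposition}\label{exist}
Problem \ref{pbt} has a solution for $t=1$.
\end{proposition}

\begin{proof}
Let $(\theta,\tau)\in\overline\MU$ and $t,\lambda\in[0,1]$. Compute $Y,\MA,\bff$ from \eqref{lag} and \eqref{matrix}. Let $\MT_{t,\lambda}(\theta,\tau)=(\tilde\theta,\tilde\tau)$ be the solution of \eqref{mixed} with data $\MA$, $\lambda\bff$, $tg_j$, normalized by
\[
\tilde\tau(0,1)=\tau(0,1)+\log Y(0,1).
\]
For fixed $j$, the coefficients are uniformly bounded and uniformly elliptic on $\overline\MU$. By Lemma \ref{linear}(i) and (ii), the images lie in a bounded subset of a H\"older space. If the arguments converge uniformly, then so do the coefficients, and the solutions $\tilde\theta$ of \eqref{weak} converge in $H^1$. Hence $\MT$ is compact and continuous on $[0,1]^2\times\overline\MU$.

The fixed points of $\MT_{t,1}$ are the solutions of Problem \ref{pbt}, so none lies on $\pt\MU$. A fixed point of $\MT_{0,\lambda}$ has $\theta=0$, by Lemma \ref{linear}(iii) applied to $\pm(\theta,\tau)$. Then $\bff=0$, so it is also a fixed point of $\MT_{0,1}$. Therefore $\MT_{1,1}$, $\MT_{0,1}$ and $\MT_{0,0}$ have the same degree.

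The range of $\MT_{0,0}$ lies in the line of constant pairs $(0,r)$, which meets $\MU$ in the interval $|r|<T$. On this line $\mathrm{Id}-\MT_{0,0}$ is the function
\[
r\mapsto-\frac12\log\Big(\iota^2+2\int_0^1\frac{dz}{m(r,z)}\Big).
\]
It is negative at $-T$ and positive at $T$. So the degree is $1$.
\end{proof}

\section{Removal of the truncations and behavior at the far fields}\label{sec:limit}

Let $(\theta_j,\tau_j)$ be the solutions from Proposition \ref{exist}. From now on $R=\R\times(0,1)$ and $\Sigma=(0,\infty)\times\{1\}$. By Proposition \ref{pressure} and Lemma \ref{reg}, a subsequence converges locally uniformly on $\overline R$ and in $C^1_{\rm loc}(R\cup\Sigma)$. The limit $(\theta,\tau)$ is uniformly H\"older continuous and solves \eqref{sys} with $\iota=0$. It satisfies \eqref{basic}, $|\tau|\le T_0$, $C^{-1}z\le Y^2\le Cz$, and
\[
\theta(\xi,0)=0,\qquad\theta(\xi,1)=\Theta(\xi)\ \ (\xi\le0),\qquad\tau(\xi,1)=\ul\tau\ \ (\xi\ge0),\qquad h(0)=1,
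\]
for some constant $\ul\tau$. Lemmas \ref{back} and \ref{reg} apply to it. Let $\MO=\Phi(R)$ and $\Gamma=\Phi(\overline\Sigma)$, and let $\ul p$ be the pressure corresponding to $\ul\tau$.

\begin{proposition}\label{far}
This flow has property {\rm(iv)} of Theorem \ref{main}, with $\ul H=h(+\infty)$. Moreover, $\theta\to0$ uniformly as $|\xi|\to\infty$.
\end{proposition}

\begin{proof}
Take translates of $(\theta,\tau,Y)$ along any sequence $\xi_i\to\pm\infty$. A subsequence converges locally uniformly on $\overline R$ and in $C^1_{\rm loc}(R)$. Since $Y$ is bounded and monotone in $\xi$, its limit is independent of $\xi$. As $Y_\xi=w(\theta)$, the limit of $\theta$ is zero. By \eqref{sys}, the limit of $\tau$ is a constant $r$.

At $+\infty$, $r=\ul\tau$. At $-\infty$ we have $h\to\bar H$, because $h'=w(\Theta)$ for $\xi\le0$. So $2\int_0^1dz/m(r,z)=\bar H^2$. The number $\bar\tau$ solves this equation, since $\bar\psi'=y\,m(\bar\tau,\bar\psi)$. As $m_\tau>0$, we get $r=\bar\tau$. Thus $(\theta,\tau,Y)$ tends, uniformly in $z$, to $(0,\bar\tau,\bar Y)$ upstream and to $(0,\ul\tau,\ul Y)$ downstream, where
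\[
\bar Y=\bar\psi^{-1},\qquad\ul Y(z)^2=2\int_0^z\frac{dz'}{m(\ul\tau,z')} .
\]
In particular $\ul H=\ul Y(1)$. Define $(\ul\rho,\ul u)(y)=(\rho,q)(\ul\tau,\ul Y^{-1}(y))$. These functions are positive and belong to $C^{1,1}([0,\ul H])$. Both limit states and $\ul H$ are determined by the quantities listed in (iv).

We have shown that the convergence in (iv) is uniform. On the sets in question the flow is bounded in $C^{1,\alpha}$ for every $\alpha<1$. This follows from Lemma \ref{reg} away from the axis, and from Lemma \ref{axis} near it. Interpolation gives the convergence in $C^{1,\alpha}$.
\end{proof}

\begin{proposition}\label{solution}
The flow solves Problem \ref{pb}, has the regularity stated in Theorem \ref{main}, and satisfies {\rm(i)--(iii)}.
\end{proposition}

\begin{proof}
By Lemmas \ref{back} and \ref{reg}, the flow belongs to $C^{1,\alpha}(\MO)\cap C^0(\overline\MO)$ and solves \eqref{euler}. The upper boundary $y=h(\xi)$ is the streamline $\psi=1$, so the flux is $Q$. This boundary is $C^1$, because $h'=w(\theta(\cdot,1))$ is continuous. For $\xi\le0$ it coincides with $\N$, because $h'=w(\Theta)$ and $h(0)=1$. This proves (i). The flow is uniformly subsonic by \eqref{coef}, and it takes the upstream data by Proposition \ref{far}.

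Write $\sigma=\frac{\sin\theta}{y\theta}\,\theta$. Then \eqref{thetaeq} is a linear homogeneous elliptic equation for $\theta$, with coefficients that are $C^1$ in $\MO\cup(\Gamma\setminus\{A\})$. We have $\theta\le0$ and $\theta\not\equiv0$. At a zero maximum, the strong maximum principle and Hopf's lemma need no sign condition on the zeroth order coefficient \cite[\S3.2]{GT}. So $\theta<0$ in $\MO$. At a zero of $\theta$ on $\Gamma\setminus\{A\}$ we would have $\pt_n\theta>0$, whereas \eqref{sys} gives $\pt_n\theta=-\sigma=0$. Thus $-\pi<\theta<0$ on $\MO\cup\Gamma$, which completes the proof of (iii).

Consequently $h'<0$. Also $h\in C^{2,\alpha}((0,\infty))$ by Lemma \ref{reg}, and $h\ge C^{-1}$. Hence $\ul H\in(0,1)$, and $\Upsilon(y)=h^{-1}(y)+K(y-1)$ has the properties in (ii). Since $\theta\to0$ downstream, $\Gamma$ is eventually a $C^{2,\alpha}$ graph $y=f(x)$, with $f'=\tan\theta\to0$.
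\end{proof}

\section{Uniqueness of the outer pressure and of the flow}\label{sec:uniq}

In this section a \emph{jet} is any solution of Problem \ref{pb} in $C^1(\MO)\cap C^0(\overline\MO)$ which satisfies (i)--(iv). Its Mach number need not be small. We define its stream function by $Q\nabla^\perp\psi=y\rho\bu$, with $\psi=0$ on the axis. Then $\psi=1$ on $\N\cup\Gamma$.

\begin{lemma}\label{hodo}
Every jet is bounded, has the upstream state of Lemma \ref{state}, and satisfies $(B,S)=(\MB,\MS)(\psi)$. The equation $\psi(X(y,z),y)=z$ defines a $C^2$ function $X$ on the domain
\[
\Omega=\{0<z<1,\ \ul Y(z)<y<\bar Y(z)\},\qquad\bar Y=\bar\psi^{-1},\quad\ul Y(z)^2=2Q\int_0^z\frac{dz'}{\rho q},
\]
where $\rho q$ is evaluated at the subsonic state $(p,B,S)=(\ul p,\MB(z'),\MS(z'))$. For fixed $z$, $X\to-\infty$ as $y\uparrow\bar Y(z)$, and $X\to+\infty$ as $y\downarrow\ul Y(z)$.
\end{lemma}

\begin{proof}
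Since $v<0$, we have $\psi_x>0$. So on each horizontal line in $\MO$, $\psi$ increases strictly from a limit $\psi_-(y)$ to a limit $\psi_+(y)$. Here $\psi_+=1$ for $y>\ul H$, and (iv) gives
\begin{equation}\label{psipm}
\psi_-(y)=\frac1Q\int_0^yr\bar\rho\bar u\,dr\quad(y<\bar H),\qquad\psi_+(y)=\frac1Q\int_0^yr\ul\rho\,\ul u\,dr\quad(y\le\ul H).
\end{equation}
By continuity, $\psi\le1$ on $y=\ul H$. Thus $\psi_\pm$ are nondecreasing, with values in $(0,1]$. Each level set $\{\psi=z\}$ is therefore a graph $x=X(y,z)$ over the interval $\{\psi_-<z<\psi_+\}$. It is connected, so $B$ and $S$ are constant on it.

Every level is attained on a fixed compact arc joining the axis to $A$. Hence $B$, $S$ and $1/S$ are bounded. So are $\rho$, $\bu$, $p$ and $\nabla\psi$. Since $\psi=1$ on $\N\cup\Gamma$, the gradient bound gives $\psi_-(\bar H-)=\psi_+(\ul H)=1$. The upstream state thus has flux $Q$, and it is subsonic by (iii). By Lemma \ref{state}, $\psi_-=\bar\psi$, and so $(B,S)=(\MB,\MS)(\psi)$. Inverting $\psi_+$ on $[0,\ul H]$ gives the formula for $\ul Y$. The limits of $X$ follow from $\psi_-<\psi<\psi_+$.
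\end{proof}

\begin{proposition}\label{unique}
Two jets with the same nozzle and the same data $\bar B,\bar S,Q$ coincide.
\end{proposition}

\begin{proof}
Label the jets so that $\ul p_1\ge\ul p_2$. By \eqref{concave}, $\ul Y_1\ge\ul Y_2$ on $(0,1]$, with strict inequality if $\ul p_1>\ul p_2$. So $\Omega_1\subset\Omega_2$.

\emph{Step 1. A monotonicity inequality.} The axial momentum equation says that the form $y(\rho u^2+p)\,dy-y\rho uv\,dx=Qu\,d\psi+yp\,dy$ is closed. Hence, in the variables $(y,z)$,
\[
\nabla\cdot\bG=0\quad\text{for }\bG=(-Qu,\,yp),\qquad\text{and}\qquad\nabla X=\Big(\frac uv,\,-\frac Q{y\rho v}\Big).
\]
Expanding the product gives
\begin{equation}\label{mono}
(\bG_1-\bG_2)\cdot\nabla(X_1-X_2)=Q\Big(\frac{W_{12}}{\rho_1|v_1|}+\frac{W_{21}}{\rho_2|v_2|}\Big),
\end{equation}
where $W_{il}=p_i-p_l+\rho_i\bu_i\cdot(\bu_i-\bu_l)$. At a given point $(y,z)$ both states are subsonic and have the same $B$ and $S$. By the strict concavity in \eqref{concave}, $W_{il}\ge0$, with equality only if $\bu_1=\bu_2$. So \eqref{mono} is nonnegative, and it vanishes only where $\nabla X_1=\nabla X_2$.

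\emph{Step 2. Ordering of the jets.} Let $\chi=\min\{(X_2-X_1)^+,1\}$. Apply the divergence theorem to the bounded field $\chi(\bG_1-\bG_2)$ on
\[
\{\varepsilon<z<1-\varepsilon,\ \ul Y_1(z)+\delta<y<\bar Y(z)-\delta\}.
\]
Let $\delta\to0$ and then $\varepsilon\to0$, using dominated convergence on the boundary.

On the side next to $\bar Y$, both flows tend to the upstream state, so $\bG_1-\bG_2\to0$. On the side next to $\ul Y_1$, the same holds with the downstream state if $\ul p_1=\ul p_2$. If $\ul p_1>\ul p_2$, then $X_1\to+\infty$ on that side while $X_2$ stays finite, so $\chi\to0$. The length of the side $z=\varepsilon$ tends to zero. On $z=1-\varepsilon$ the outward flux is $\chi y(p_1-p_2)$. For $y\ge1$ it tends to zero, since both $X_i$ tend to $N(y)$. For $y<1$ its limit is nonnegative, since $p_i\to\ul p_i$. Altogether,
\[
\int_{\Omega_1}(\bG_1-\bG_2)\cdot\nabla\chi\ge0 .
\]
By Step 1, the integrand is negative almost everywhere on $\{\nabla\chi\ne0\}$. Hence $\chi$ is constant. It tends to zero at the wall, so $X_1\ge X_2$ in $\Omega_1$.

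\emph{Step 3. Comparison at the orifice.} By Step 2, $\psi_1(x,1)\le\psi_2(x,1)$ for $x\le0$, with equality at $A$. So $\pt_x\psi_1\ge\pt_x\psi_2$ at $A$, that is, $\rho_1|v_1|\ge\rho_2|v_2|$. Both velocities at $A$ are tangent to $\N$, which is not horizontal there. Thus $\rho_1q_1\ge\rho_2q_2$ at $A$, and \eqref{concave} gives $\ul p_1\le\ul p_2$.

Therefore $\ul p_1=\ul p_2$. We may now exchange the two jets in Step 2, and obtain $X_1=X_2$. So the flow regions and stream functions agree. A subsonic state is determined by $\rho\bu$, $B$ and $S$, so the flows agree.
\end{proof}

\begin{remark}
For a bounded flow, \eqref{psipm} already follows from locally uniform convergence on $(0,\bar H)$ and $(0,\ul H)$, and Step 2 needs no more than that. So the proof also covers the class of solutions considered in \cite[Proposition 8.1]{Li}.
\end{remark}

Propositions \ref{far}, \ref{solution} and \ref{unique} prove Theorem \ref{main}.

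\appendix
\section{Regularity up to the symmetry axis}

We use the classical passage to five dimensions, familiar from the theory of vortex rings \cite{Ni}. We also use the interior theory for a uniformly elliptic equation $\sum a_{il}\pt_{il}\phi=F$ with H\"older coefficients. A solution in $W^{2,r}$ for some $r>1$ is locally $C^{1,\alpha}$ for every $\alpha<1$ if $F$ is bounded. It is locally $C^{2,\alpha}$ if $a_{il},F\in C^\alpha$. The corresponding interior $W^{2,r}$ and Schauder estimates hold \cite[Lemma 9.16 and Theorems 6.2, 9.11, 9.19]{GT}.

\begin{lemma}\label{axis}
For the flow of Section \ref{sec:limit} and every $\alpha\in(0,1)$, the functions $\theta,\tau,\psi$ have bounded $C^{1,\alpha}$ norms on $\{0\le y\le\ul H/2\}$, where $\ul H=h(+\infty)>0$.
\end{lemma}

\begin{proof}
From $\nabla\psi=ym\bn$, \eqref{ptau} and \eqref{sys},
\[
D^2\psi(\be,\be)=-ym\,\pt_s\theta,\qquad D^2\psi(\bn,\bn)=\frac{\psi_y}y+(1-M^2)ym\,\pt_s\theta+y^2mm_z .
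\]
Eliminate $\pt_s\theta$ and put $\psi=y^2\phi$. Since $\pt_s\psi=0$ gives $\pt_s\phi=-2\sigma\phi$, we obtain
\begin{equation}\label{five}
\phi_{xx}+\phi_{yy}+\frac3y\phi_y-M^2D^2\phi(\be,\be)=mm_z-6M^2\sigma^2\phi .
\end{equation}
Regard $y$ as $|\mathbf y|$ with $\mathbf y\in\R^4$, and $\be$ as $(\cos\theta,\sin\theta\,\mathbf y/y)$. The first three terms form the Laplacian of $\R^5$. The field $\be$ is H\"older continuous, because $\theta$ is H\"older continuous and vanishes on the axis. So \eqref{five} is uniformly elliptic with H\"older coefficients. The function $\phi$ is bounded, since $Y^2\ge z/C$. The right-hand side is bounded by \eqref{basic}.

We have $|\nabla\phi|\le C/y$. On a ball of radius $y/4$ centered at distance $y$ from the axis, the interior estimate bounds the mean of $|D^2\phi|^{3/2}$ by $Cy^{-3}$. This is locally integrable in $\R^5$. The axis has codimension four, so $\phi\in W^{2,3/2}_{\rm loc}$ across it. Hence $\phi\in C^{1,\alpha}$ for every $\alpha<1$. Now
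\begin{equation}\label{recover}
m\,(\cos\theta,\sin\theta)=(2\phi+y\phi_y,\,-y\phi_x),\qquad\sigma=-\phi_x/m,
\end{equation}
and $\tau$ is a $C^{1,1}$ function of $(m,\psi)$ because $m_\tau>0$. So the coefficients and the right-hand side of \eqref{five} are $C^\alpha$, and $\phi\in C^{2,\alpha}$. All the bounds are uniform in $x$, and \eqref{recover} gives the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{ACF83} H. W. Alt, L. A. Caffarelli and A. Friedman, Axially symmetric jet flows, \emph{Arch. Rational Mech. Anal.} 81 (1983), 97--149.

\bibitem{ACF84} H. W. Alt, L. A. Caffarelli and A. Friedman, A free boundary problem for quasi-linear elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 11 (1984), 1--44.

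\bibitem{ACF85} H. W. Alt, L. A. Caffarelli and A. Friedman, Compressible flows of jets and cavities, \emph{J. Differential Equations} 56 (1985), 82--141.

\bibitem{CCF} G.-Q. Chen, J. Chen and M. Feldman, Transonic shocks and free boundary problems for the full Euler equations in infinite nozzles, \emph{J. Math. Pures Appl.} 88 (2007), 191--218.

\bibitem{CDY} J. Chen, X. Deng and X. You, Steady Euler flows with contact discontinuities in infinitely long nozzles, arXiv:2607.04804.

\bibitem{CXZ} J. Chen, Z. Xin and A. Zang, Subsonic flows past a profile with a vortex line at the trailing edge, arXiv:2008.06770.

\bibitem{CG} J. Cheng and Z. Gu, Complete uniqueness for two-dimensional asymmetric incompressible jet flows, arXiv:2611.09070.

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

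\bibitem{Leray} J. Leray, Les probl\`emes de repr\'esentation conforme d'Helmholtz; th\'eories des sillages et des proues, \emph{Comment. Math. Helv.} 8 (1935/36), 149--180 and 250--263.

\bibitem{LC} T. Levi-Civita, Scie e leggi di resistenza, \emph{Rend. Circ. Mat. Palermo} 23 (1907), 1--37.

\bibitem{Li} Y. Li, The jet problem for three-dimensional axially symmetric full compressible subsonic flows with nonzero vorticity, arXiv:2405.06213.

\bibitem{Li2} Y. Li, The jet problem for three-dimensional axisymmetric compressible subsonic flows with large vorticity, arXiv:2405.10334.

\bibitem{LSTX} Y. Li, W. Shi, L. Tang and C. Xie, Variational structure and two-dimensional subsonic jet flows for compressible Euler system with general incoming flows, arXiv:2006.05672.

\bibitem{Ni} W.-M. Ni, On the existence of global vortex rings, \emph{J. Analyse Math.} 37 (1980), 208--247.

\bibitem{XX} C. Xie and Z. Xin, Global subsonic and subsonic-sonic flows through infinitely long axially symmetric nozzles, \emph{J. Differential Equations} 248 (2010), 2657--2683.

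\end{thebibliography}

\end{document}
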